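\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\underline{\nabla}}
\newcommand{\dv}{\del\,.\,}
\newcommand{\vq}{\underline{q}}
\newcommand{\vQ}{\underline{Q}}
\newcommand{\vv}{\underline{v}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\vphi}{\underline{\phi}}
\newcommand{\vpsi}{\underline{\psi}}
\newcommand{\vnu}{\underline{\nu}}
\newcommand{\vzero}{\underline{0}}
\newcommand{\vY}{\underline{Y}^h}
\newcommand{\VM}{\underline{V}^{\mathcal M}(\Omega)}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Lip}{W^{1,\infty}_0(\Omega)}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\db}{\overline{\partial}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{\sc Remark}[section]

\begin{document}

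\title{A Short Existence and Convergence Proof for a\\
Quasi-Variational Inequality Model\\ of Growing Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett and Prigozhin proved that a regularized model of a sandpile growing on
a steep support has a solution, consisting of the pile surface and a
measure-valued sand flux. Their proof goes through a power law regularization,
finite elements, density results for vector measures and the
Aubin--Lions--Simon theorem. We give a proof that needs none of these. At each
time level the surface is a fixed point of a projection, and the flux comes
from the Hahn--Banach theorem. Testing with the distance to the boundary makes
the surfaces equicontinuous in time, so that the Arzel\`a--Ascoli theorem
applies. A small change in this test function removes a sign condition on the
support, as those authors expected. We also recover the subsequence convergence
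of both their finite element approximations by a single argument.
\end{abstract}

\noindent{\bf Key words.} Growing sandpiles; quasi-variational inequalities;
gradient constraints; mixed formulations; existence; finite elements.

\section{Introduction}

Consider sand falling at a rate $f(\vx,t)\ge0$ on a rigid support of height
$w_0(\vx)$ over a bounded domain $\Omega\subset\mathbb R^d$, and free to leave
through $\partial\Omega$. In the model of Prigozhin \cite{P}, the height $w$
of the pile and the horizontal flux $\vq$ of rolling sand satisfy
\begin{equation}\label{model}
\frac{\partial w}{\partial t}+\dv\vq=f,\qquad |\del w|\le M(w),\qquad
M(w)\,|\vq|+\del w\,.\,\vq=0,
\end{equation}
with $w=0$ on $\partial\Omega$ and $w(\cdot,0)=w_0$. The critical slope $M(w)$
is a constant $k_0>0$ where $w>w_0$, and is $\max(k_0,|\del w_0|)$ where the
support is bare. Eliminating $\vq$ gives an inequality for $w$ alone. If
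$|\del w_0|\le k_0$, it is a variational inequality, which was solved by
Prigozhin \cite{P} and by Aronsson, Evans and Wu \cite{AEW}. On a steep
support the constraint depends on the solution, and does so discontinuously.

Barrett and Prigozhin \cite{BP} therefore fix $\eps>0$, replace $w_0$ by a
function $w_0^\eps\in C^1(\Ob)$ vanishing on $\partial\Omega$, and replace $M$ by
\begin{equation}\label{Meps}
\begin{split}
M_\eps(\eta)&:=\Lambda\bigl(\eta-w_0^\eps,\ \max(k_0,|\del w_0^\eps|)\bigr),\\
\Lambda(s,k)&:=k_0+(k-k_0)\,\min\bigl(1,[1-s/\eps]_+\bigr),
\end{split}
\end{equation}
where $[s]_+:=\max(s,0)$. The operator $M_\eps$ is continuous on $C(\Ob)$ and
pointwise non-increasing in $\eta$. With
$k_1:=\max(k_0,\max_{\Ob}|\del w_0^\eps|)$, it satisfies
$k_0\le M_\eps(\eta)\le k_1$ and $|\del w_0^\eps|\le M_\eps(w_0^\eps)$.
As in \cite{BP}, $\eps$ stays fixed throughout.

The main result of \cite{BP}, Theorem 3.5 there, is that solutions of an
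implicit time discretization (Q$^\tau$) converge, along a subsequence, to a
solution of a weak mixed formulation (Q) of the regularized model, and that
the limit surface solves the primal inequality (P). Solutions of (Q$^\tau$)
are obtained as limits of finite element approximations, which in turn are
constructed by replacing $|\cdot|$ with $\frac1r|\cdot|^r$, $r>1$. The sequel
\cite{BPnc} uses a nonconforming element and relaxes the convexity of
$\Omega$, but relies on \cite{BP} for the limits $r\to1$ and $\tau\to0$.
For the primal problem with a smoother source, existence also follows from the
penalization and vanishing viscosity method of Rodrigues and Santos \cite{RS}.
Related primal problems are treated by Miranda, Rodrigues and Santos
\cite{MRS} and, using time discretization and solutions that increase in time,
by Hinterm\"uller, Rautenberg and Strogies \cite{HRS}; see also the survey
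\cite{RSsurvey}.

Our proof is shorter for three reasons. First, we find the surface before the
flux, so that a time step needs neither a mesh nor a power law. Secondly, in
integrating by parts we smooth the scalar function and leave the vector
measure alone; this replaces the density results of \cite{BP} by one cut-off.
Thirdly, the test function $-k_0\,{\rm dist}(\cdot,\partial\Omega)$ bounds the
rate of growth of the pile directly. This one estimate controls the flux and
gives uniform convergence in space and time.

Several ingredients are borrowed. The weak formulations, and the proof that
the discrete pile grows, are those of \cite{BP}. The use of Schauder's theorem
for gradient constraints goes back to Kunze and Rodrigues \cite{KR}; see
\cite[\S2]{RSsurvey} for this and for the rescaling of admissible functions
that we use. Our construction of the flux is the classical duality argument of
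Monge--Kantorovich theory. For duality with a prescribed slope, see Barrett
and Prigozhin \cite{Dual}, Dumont and Igbida \cite{DI}, De Pascale and Jimenez
\cite{DJ}, and Antil et al.\ \cite{AARV}.

In Section \ref{sec:time} we solve (Q$^\tau$) and bound its solutions. In
Section \ref{sec:conv} we let $\tau\to0$, which completes the proof of the
main theorem. Section \ref{sec:fe} is not needed for that theorem. It shows
that both finite element approximations of \cite{BP} converge to (Q$^\tau$),
with one limit in place of Theorems 3.1--3.3 there. No result of \cite{BP} is
assumed.

It remains to fix notation and record three elementary facts. We write
$\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $(\cdot,\cdot)$ for the $L^2$
inner product, $\langle\cdot,\cdot\rangle$ for duality pairings, and
$\rho:={\rm dist}(\cdot,\partial\Omega)$. The spaces $\Lip$ and $C^1_0(\Ob)$
consist of the Lipschitz and the $C^1$ functions on $\Ob$ that vanish on
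$\partial\Omega$; a subscript $c$ indicates compact support. Let
${\mathcal M}(\Ob):=[C(\Ob)]^\star$, and let $\VM$ be the space of those
$\vv\in[{\mathcal M}(\Ob)]^d$ for which there is $\dv\vv\in L^2(\Omega)$ with
$(\dv\vv,\eta)=-\langle\vv,\del\eta\rangle$ for all $\eta\in C^1_c(\Omega)$.
For a separable Banach space $X$, we understand $L^\infty(0,T;X^\star)$ as the
dual of $L^1(0,T;X)$. Constants $C$ depend only on the data, unless stated
otherwise.

If $\eta\in\Lip$ and $|\del\eta|\le L$, then the extension of $\eta$ by zero
is $L$-Lipschitz on $\mathbb R^d$. Hence
\begin{equation}\label{lip}
|\eta|\le L\,\rho\qquad\mbox{and}\qquad
\|\eta\|_\infty^{d+2}\le C\,L^d\,\|\eta\|_2^2,
\end{equation}
the latter because $|\eta|\ge\frac12\|\eta\|_\infty$ on a ball of radius
$\|\eta\|_\infty/(2L)$. Next, let $m_j\to m$ uniformly, with $m$ continuous
and positive on $\Ob$. For $\eta_j\in\Lip$ and
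$\vq_j\in[{\mathcal M}(\Ob)]^d$,
\begin{subequations}
\begin{alignat}{2}
&\eta_j\to\eta\mbox{ uniformly},\quad |\del\eta_j|\le m_j
&\quad&\Rightarrow\quad |\del\eta|\le m\ \mbox{ a.e.},\label{closed}\\
&\vq_j\to\vq\mbox{ weak}^\star
&&\Rightarrow\quad \langle|\vq|,m\rangle\le
\liminf_{j\to\infty}\int_{\Ob}m_j\,{\rm d}|\vq_j|.\label{lsc}
\end{alignat}
\end{subequations}
The first holds as $\del\eta_j\to\del\eta$ weak$^\star$ in $L^\infty$. The
second holds as $\langle|\vq|,m\rangle$ is the supremum of
$\langle\vq,m\,\vphi\rangle$ over continuous $\vphi$ with $|\vphi|\le1$.
Choosing $\vphi(t)$ measurably from a countable dense set of such fields, we
see that the time-integrated form of (\ref{lsc}) holds for weak$^\star$
convergence in $L^\infty(0,T;[{\mathcal M}(\Ob)]^d)$.

\section{Discrete Time Approximation}\label{sec:time}

Our hypotheses are the following.

\medskip\noindent
{\bf (A1)} $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded Lipschitz domain,
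$f\in L^2(0,T;L^2(\Omega))$ is nonnegative, $w_0^\eps\in C^1_0(\Ob)$, and
$M_\eps$ is defined by (\ref{Meps}).

\medskip\noindent
{\bf (A2)} $f\in L^\infty(0,T;L^2(\Omega))$ and $w_0^\eps\ge0$.

\medskip\noindent
All of these are assumed in \cite[Theorem 3.5]{BP}, where in addition $\Omega$
is an interval or a convex polygon.

Given $0=t_0<\dots<t_N=T$, put $\tau_n:=t_n-t_{n-1}$, $\tau:=\max_n\tau_n$ and
$\db w^n:=(w^n-w^{n-1})/\tau_n$, and let $f^n$ be the mean of $f$ over
$(t_{n-1},t_n)$. For $\chi\in C(\Ob)$, set
\[
K(\chi):=\{\eta\in\Lip:\ |\del\eta|\le M_\eps(\chi)\mbox{ a.e.\ in }\Omega\}.
\]
The discrete time mixed problem is:

\medskip\noindent
{\bf (Q$^\tau$)} With $w^0=w_0^\eps$, find $w^n\in\Lip$ and $\vq^n\in\VM$,
$n=1\to N$, satisfying
\begin{subequations}
\begin{align}
\db w^n+\dv\vq^n&=f^n\quad\mbox{in }L^2(\Omega),\label{Qt1}\\
\langle|\vv|-|\vq^n|,M_\eps(w^n)\rangle&\ge(\dv(\vv-\vq^n),w^n)
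\qquad\forall\ \vv\in\VM.\label{Qt2}
\end{align}
\end{subequations}

We begin by reducing (\ref{Qt2}) to the gradient constraint and one scalar
inequality. In the next lemma the integrals are over the open set $\Omega$.

\begin{lem}\label{lem:parts}
Let $\vv\in\VM$, $\eta\in\Lip$ and $m\in C(\Ob)$, with $|\del\eta|\le m$ a.e.
Then
\begin{equation}\label{parts}
(\dv\vv,\eta)\le\int_\Omega m\,{\rm d}|\vv|.
\end{equation}
If $\eta\in C^1_0(\Ob)$, then $(\dv\vv,\eta)=-\int_\Omega\del\eta\,.\,{\rm d}\vv$.
\end{lem}

\begin{proof}
Let $\eta_j\in C^\infty_c(\Omega)$ be the mollification, with radius $1/j$, of
$\min(1,[j\rho-2]_+)\,\eta$. By (\ref{lip}), $\eta_j\to\eta$ uniformly and
$|\del\eta_j|\le4\|\del\eta\|_\infty$. For fixed $\vx\in\Omega$ and large $j$,
$\del\eta_j(\vx)$ is an average of $\del\eta$ over the ball of radius $1/j$
about $\vx$. So $\limsup_j|\del\eta_j(\vx)|\le m(\vx)$, and
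$\del\eta_j(\vx)\to\del\eta(\vx)$ if $\eta$ is $C^1$. Now let $j\to\infty$ in
$(\dv\vv,\eta_j)=-\int_\Omega\del\eta_j\,.\,{\rm d}\vv$, using Fatou's lemma
for the first claim and dominated convergence for the second.
\end{proof}

\begin{lem}\label{lem:equiv}
A pair $w^n\in\Lip$, $\vq^n\in\VM$ satisfies (\ref{Qt2}) if and only if
\begin{equation}\label{gap}
w^n\in K(w^n)\qquad\mbox{and}\qquad
\langle|\vq^n|,M_\eps(w^n)\rangle\le(\dv\vq^n,w^n).
\end{equation}
Every solution of (Q$^\tau$) satisfies
\begin{subequations}
\begin{alignat}{2}
(\db w^n-f^n,\eta-w^n)&\ge0&&\forall\ \eta\in K(w^n),\label{Pt}\\
(\db w^n,\eta)-\langle\vq^n,\del\eta\rangle&=(f^n,\eta)\qquad
&&\forall\ \eta\in C^1_0(\Ob).\label{balance}
\end{alignat}
\end{subequations}
\end{lem}

\begin{proof}
Suppose that (\ref{Qt2}) holds. The choice $\vv=\vzero$ gives the inequality
in (\ref{gap}). The choice $\vv=\vq^n+\vphi$, with
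$\vphi\in[C_c^\infty(\Omega)]^d$, gives
$-(\del w^n,\vphi)\le(M_\eps(w^n),|\vphi|)$, and so $w^n\in K(w^n)$.
Conversely, (\ref{Qt2}) is the sum of the inequality in (\ref{gap}) and of
(\ref{parts}) with $\eta=w^n$, $m=M_\eps(w^n)$.

For $\eta\in K(w^n)$, (\ref{parts}) and (\ref{gap}) give
\[
(\dv\vq^n,\eta)\le\int_\Omega M_\eps(w^n)\,{\rm d}|\vq^n|
\le\int_{\Ob}M_\eps(w^n)\,{\rm d}|\vq^n|\le(\dv\vq^n,w^n),
\]
which by (\ref{Qt1}) is (\ref{Pt}). Taking $\eta=w^n$ here shows that
$|\vq^n|(\partial\Omega)=0$. Hence (\ref{balance}) follows from (\ref{Qt1})
and the last claim of Lemma \ref{lem:parts}.
\end{proof}

\begin{thm}\label{thm:exist}
Assume (A1). Then (Q$^\tau$) has a solution for every time partition.
\end{thm}

\begin{proof}
Let $w^{n-1}$ be known, and put $g:=w^{n-1}+\tau_nf^n$. The set
$B:=\{\eta\in\Lip:|\del\eta|\le k_1\}$ is convex and compact in $L^2(\Omega)$,
and by (\ref{lip}) convergence in $B$ is uniform convergence. For $\chi\in B$,
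let $F\chi$ be the $L^2$ projection of $g$ onto $K(\chi)$, which is a closed
convex subset of $B$ containing $0$. Given $\chi_1,\chi_2\in B$, set
\[
u_i:=F\chi_i,\qquad
\theta:=\frac{k_0}{k_0+\|M_\eps(\chi_1)-M_\eps(\chi_2)\|_\infty}.
\]
As $M_\eps\ge k_0$, we have $\theta u_2\in K(\chi_1)$ and
$\theta u_1\in K(\chi_2)$. Adding the inequalities
$(g-u_1,\theta u_2-u_1)\le0$ and $(g-u_2,\theta u_1-u_2)\le0$ yields
\[
\|u_1-u_2\|_2^2\le(1-\theta)\,\bigl[(g-u_1,u_2)+(g-u_2,u_1)\bigr].
\]
Thus $F:B\to B$ is continuous, and by Schauder's theorem it has a fixed point
$w^n$. Then $w^n\in K(w^n)$, and $z:=(g-w^n)/\tau_n=f^n-\db w^n$ satisfies
\begin{equation}\label{proj}
(z,\eta)\le(z,w^n)\qquad\forall\ \eta\in K(w^n).
\end{equation}

To find the flux, give $[C(\Ob)]^d$ the norm
$\max_{\Ob}\bigl(|\vphi|/M_\eps(w^n)\bigr)$, whose dual norm is
$\vv\mapsto\langle|\vv|,M_\eps(w^n)\rangle$. By (\ref{proj}), the functional
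$\del\eta\mapsto-(z,\eta)$ on the subspace $\del C^1_c(\Omega)$ has norm at
most $(z,w^n)$. The Hahn--Banach theorem extends it to a measure $\vq^n$ with
$\langle|\vq^n|,M_\eps(w^n)\rangle\le(z,w^n)$, and $\dv\vq^n=z$ by
construction. So (\ref{Qt1}) and (\ref{gap}) hold, and Lemma \ref{lem:equiv}
gives (\ref{Qt2}).
\end{proof}

\begin{thm}\label{thm:stab}
Assume (A1) and (A2). Every solution of (Q$^\tau$) satisfies, for $n=1\to N$,
$w^n\ge w^{n-1}$ and
\begin{subequations}
\begin{gather}
|(\db w^n,\eta)|\le C\,\|\del\eta\|_\infty\qquad\forall\ \eta\in\Lip,
\label{dtbd}\\
\|\del w^n\|_\infty\le k_1,\qquad |\vq^n|(\Ob)\le C.\label{qbd}
\end{gather}
\end{subequations}
\end{thm}

\begin{proof}
We have $w^n\in K(w^n)$ for $n=0\to N$, which gives the gradient bound. Where
$w^{n-1}>w^n$, it also gives
$|\del w^{n-1}|\le M_\eps(w^{n-1})\le M_\eps(w^n)$. Hence
$\eta=\max(w^n,w^{n-1})$ is admissible in (\ref{Pt}), and
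\[
\|[w^{n-1}-w^n]_+\|_2^2\le-\tau_n\,(f^n,[w^{n-1}-w^n]_+)\le0.
\]
Therefore $\db w^n\ge0$, and $0\le w^n\le k_1\rho$ by (A2) and (\ref{lip}).
Now choose $\eta=-k_0\,\rho\in K(w^n)$ in (\ref{Pt}) to obtain
\begin{equation}\label{key}
k_0\,(\db w^n,\rho)\le(\db w^n,w^n+k_0\rho)\le(f^n,w^n+k_0\rho)\le C.
\end{equation}
Since $\db w^n\ge0$ and $|\eta|\le\|\del\eta\|_\infty\,\rho$ for all
$\eta\in\Lip$, this proves (\ref{dtbd}). Finally, (\ref{gap}), (\ref{Qt1}) and
(\ref{dtbd}) give $k_0\,|\vq^n|(\Ob)\le(f^n-\db w^n,w^n)\le C$.
\end{proof}

\section{Convergence}\label{sec:conv}

With $E(w):=\frac12\bigl[\|w(\cdot,T)\|_2^2-\|w_0^\eps\|_2^2\bigr]$, the weak
mixed and primal problems of \cite{BP} read as follows.

\medskip\noindent
{\bf (Q)} Find
$w\in L^\infty(0,T;\Lip)\cap W^{1,\infty}(0,T;[C^1_0(\Ob)]^\star)$, with
$w(\cdot,0)=w_0^\eps$, and $\vq\in L^\infty(0,T;[{\mathcal M}(\Ob)]^d)$
satisfying
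\begin{subequations}
\begin{align}
\int_0^T\Bigl[\Bigl\langle\frac{\partial w}{\partial t},\eta\Bigr\rangle
-\langle\vq,\del\eta\rangle-(f,\eta)\Bigr]\dt&=0,\label{Q1}\\
\int_0^T\bigl[\langle|\vv|-|\vq|,M_\eps(w)\rangle-(\dv\vv-f,w)\bigr]\dt
&\ge E(w)\label{Q2}
\end{align}
\end{subequations}
for all $\eta\in L^1(0,T;C^1_0(\Ob))$ and all $\vv\in L^1(0,T;\VM)$.

\medskip\noindent
{\bf (P)} Find
$w\in L^\infty(0,T;K(w))\cap W^{1,\infty}(0,T;[C^1_0(\Ob)]^\star)$, with
$w(\cdot,0)=w_0^\eps$, satisfying
\begin{equation}\label{P}
\int_0^T\Bigl[\Bigl\langle\frac{\partial w}{\partial t},\eta\Bigr\rangle
-(f,\eta-w)\Bigr]\dt\ge E(w)
\end{equation}
for all $\eta\in L^1(0,T;C^1_0(\Ob))$ with $\eta(t)\in K(w(t))$ for a.a.\ $t$.

\medskip
Given a solution of (Q$^\tau$), let $w^\tau$ be the piecewise linear
interpolant in time of $\{w^n\}_{n=0}^N$. On $(t_{n-1},t_n]$, let
$w^{\tau,+}$, $w^{\tau,-}$, $\vq^{\tau,+}$ and $f^{\tau,+}$ be equal to $w^n$,
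$w^{n-1}$, $\vq^n$ and $f^n$, respectively, and put
$w^{\tau,\pm}(\cdot,0):=w_0^\eps$.

\begin{thm}\label{thm:main}
Assume (A1) and (A2). Take any sequence of time partitions with $\tau\to0$,
and any corresponding solutions of (Q$^\tau$). Then, along a subsequence,
\begin{subequations}
\begin{alignat}{2}
w^\tau,\ w^{\tau,\pm}&\to w&&\mbox{uniformly on }\Ob\times[0,T],\label{c1}\\
M_\eps(w^\tau),\ M_\eps(w^{\tau,\pm})&\to M_\eps(w)\quad
&&\mbox{uniformly on }\Ob\times[0,T],\label{c2}\\
w^\tau,\ w^{\tau,\pm}&\to w
&&\mbox{weak$^\star$ in }L^\infty(0,T;W^{1,\infty}(\Omega)),\label{c3}\\
\frac{\partial w^\tau}{\partial t}&\to\frac{\partial w}{\partial t}
&&\mbox{weak$^\star$ in }L^\infty(0,T;[C^1_0(\Ob)]^\star),\label{c4}\\
\vq^{\tau,+}&\to\vq
&&\mbox{weak$^\star$ in }L^\infty(0,T;[{\mathcal M}(\Ob)]^d),\label{c5}
\end{alignat}
\end{subequations}
where $\{w,\vq\}$ solves (Q) and $w$ solves (P). In particular, by Theorem
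\ref{thm:exist}, both problems have a solution.
\end{thm}

\begin{proof}
For $s<t$, the function $\eta:=w^\tau(t)-w^\tau(s)$ has $|\del\eta|\le2k_1$.
Hence (\ref{lip}) and (\ref{dtbd}) give
\[
\|\eta\|_\infty^{d+2}\le C\,\|\eta\|_2^2
=C\int_s^t\Bigl(\frac{\partial w^\tau}{\partial t},\eta\Bigr)\,{\rm d}t'
\le C\,(t-s).
\]
So the functions $w^\tau$ are uniformly Lipschitz in space and uniformly
H\"older continuous in time, and
$|w^{\tau,\pm}-w^\tau|\le C\tau^{1/(d+2)}$. The Arzel\`a--Ascoli theorem
yields (\ref{c1}), and hence (\ref{c2}) and $w(\cdot,0)=w_0^\eps$. The bounds
(\ref{dtbd},b) and weak$^\star$ compactness yield (\ref{c3}--e), the limits in
(\ref{c3},d) being identified by (\ref{c1}). Applying (\ref{closed}) to
$w^{\tau,+}(t)$ shows that $w(t)\in K(w(t))$ for every $t$.

The means $f^{\tau,+}$ are bounded in $L^\infty(0,T;L^2(\Omega))$ and converge
to $f$ in $L^2(0,T;L^2(\Omega))$, so they also converge weak$^\star$ in the
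former space. We may therefore integrate (\ref{balance}) in time and pass to
the limit, which gives (\ref{Q1}).

Next, sum the inequality in (\ref{gap}) with weights $\tau_n$. Using
(\ref{Qt1}) and
$(w^n-w^{n-1},w^n)\ge\frac12\bigl[\|w^n\|_2^2-\|w^{n-1}\|_2^2\bigr]$, we obtain
\[
E(w^\tau)+\int_0^T\langle|\vq^{\tau,+}|,M_\eps(w^{\tau,+})\rangle\dt
\le\int_0^T(f,w^{\tau,+})\dt.
\]
By (\ref{c1},b,e) and (\ref{lsc}), it follows that
\begin{equation}\label{energy}
\int_0^T\bigl[(f,w)-\langle|\vq|,M_\eps(w)\rangle\bigr]\dt\ge E(w).
\end{equation}

Both remaining inequalities follow from (\ref{energy}). For $\vv$ as in (Q),
Lemma \ref{lem:parts} gives $\langle|\vv|,M_\eps(w)\rangle-(\dv\vv,w)\ge0$ for
a.a.\ $t$. Integrating this and adding (\ref{energy}) proves (\ref{Q2}). For
$\eta$ as in (P), the left-hand side of (\ref{P}) equals
$\int_0^T[(f,w)+\langle\vq,\del\eta\rangle]\dt$ by (\ref{Q1}). Moreover,
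$|\del\eta|\le M_\eps(w)$ on all of $\Ob$ by continuity, so that
$\langle\vq,\del\eta\rangle\ge-\langle|\vq|,M_\eps(w)\rangle$. Hence
(\ref{energy}) implies (\ref{P}).
\end{proof}

\begin{rem}\label{rem:sign}
It is conjectured in \cite[Remark 3.4]{BP} that the hypothesis $w_0^\eps\ge0$
can be replaced by the no-influx condition $\del w_0^\eps\,.\,\vnu<k_0$ on
$\partial\Omega$, where $\vnu$ is the outward unit normal. We can confirm
this, since the sign was used only to bound $(\db w^n,\rho)$ in (\ref{key}).
Suppose instead that, for some $\kappa\in[0,k_0)$ and $\delta>0$,
\begin{equation}\label{influx}
w_0^\eps\ge-\kappa\,\rho\qquad\mbox{where }\rho\le\delta.
\end{equation}
Put $c:=(k_0-\kappa)\,\delta$. Let $\eta:=\max(w^n-c,-k_0\rho)$ where
$\rho\le\delta$, and $\eta:=w^n-c$ where $\rho\ge\delta$. As
$w^n\ge w_0^\eps$, the two formulae agree where $\rho=\delta$, and we have
$\eta\in K(w^n)$ and $(k_0-\kappa)\min(\rho,\delta)\le w^n-\eta\le c$. So
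(\ref{Pt}) gives $(\db w^n,\min(\rho,\delta))\le\delta\,(f^n,1)$, and again
$(\db w^n,\rho)\le C$. Thus Theorems \ref{thm:stab} and \ref{thm:main} hold
with (\ref{influx}) in place of $w_0^\eps\ge0$.

On an interval or a polygon, the no-influx condition implies (\ref{influx}).
Indeed, let $\vy$ be a boundary point nearest to $\vx$. Then
$w_0^\eps(\vx)=\del w_0^\eps(\vy)\,.\,(\vx-\vy)+o(\rho(\vx))$, uniformly in
$\vx$. If $\vy$ is a corner, then $\del w_0^\eps(\vy)=\vzero$, and otherwise
$\vx-\vy=-\rho(\vx)\,\vnu(\vy)$. Finally, the maximum of
$\del w_0^\eps\,.\,\vnu$ over each closed side is less than $k_0$.
\end{rem}

\section{Finite Element Approximation}\label{sec:fe}

In this section the time partition is fixed, and $C$ may depend on it and on
the shape regularity of the meshes. We add one hypothesis.

\medskip\noindent
{\bf (A3)} $\Omega$ is an interval or a polygon, and
$\{{\mathcal T}^h\}_{h>0}$ is a shape regular family of conforming partitions
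of $\Omega$ into simplices $\sigma$ of diameter $h_\sigma\le h$.

\medskip
Let $S^h$ be the space of piecewise constants, $U^h_0$ that of continuous
piecewise linears vanishing on $\partial\Omega$, and $\underline V^h$ the
lowest order Raviart--Thomas space. Let $P^h$ denote averaging over each
element, $\pi^h$ nodal interpolation, and $\underline I^h$ Raviart--Thomas
interpolation. We use the following standard facts; see, e.g., \cite{BBF}. If
$\eta\in C^1(\Ob)$, then $\pi^h\eta\to\eta$ in $W^{1,\infty}(\Omega)$. If
$\vphi$ is smooth, then $\underline I^h\vphi\to\vphi$ uniformly and
$\dv\underline I^h\vphi=P^h\dv\vphi$.

Let $(\cdot,\cdot)^h$ be the $L^2$ inner product evaluated by the vertex
quadrature rule on each element, and $|\cdot|_h$ the corresponding norm. If
$\eta^h$ and $\chi^h$ converge uniformly to continuous functions $\eta$ and
$\chi$, then $(\eta^h,\chi^h)^h\to(\eta,\chi)$. By convexity and equivalence
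of norms, for piecewise affine $\vv$, $0\le m\in S^h$ and $s\in[1,2]$,
\begin{equation}\label{quad}
(m,|\vv|^s)\le(m,|\vv|^s)^h\le C\,(m,|\vv|^s).
\end{equation}
The discrete critical slope is
\[
M^h_\eps(\eta^h):=\Lambda\bigl(P^h(\eta^h-\pi^hw_0^\eps),\
\max(k_0,|\del\pi^hw_0^\eps|)\bigr)\in S^h.
\]
It satisfies $k_0\le M_\eps^h\le C$. As $\Lambda$ is continuous,
$M^h_\eps(\eta^h)\to M_\eps(\eta)$ uniformly whenever
$\eta^h\to\eta\in C(\Ob)$ uniformly.

\subsection{Approximation (Q$^{h,\tau}_r$)}

We treat two cases together:
\[
\begin{array}{lllll}
{\rm A:}&X^h=U^h_0,&\vY=[S^h]^d,&b(\eta,\vv)=-(\del\eta,\vv),
&W^0=\pi^hw_0^\eps;\\[1mm]
{\rm B:}&X^h=S^h,&\vY=\underline V^h,&b(\eta,\vv)=(\eta,\dv\vv),
&W^0=P^h\pi^hw_0^\eps.
\end{array}
\]
For $r\in[1,2)$, consider:

\medskip\noindent
{\bf (Q$^{h,\tau}_r$)} Find $W^n\in X^h$ and $\vQ^n\in\vY$, $n=1\to N$,
satisfying
\begin{subequations}
\begin{alignat}{2}
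(\db W^n,\eta)^h+b(\eta,\vQ^n)&=(f^n,\eta)&&\forall\ \eta\in X^h,\label{Qh1}\\
\tfrac1r\,(M^h_\eps(W^n),|\vv|^r-|\vQ^n|^r)^h&\ge b(W^n,\vv-\vQ^n)\quad
&&\forall\ \vv\in\vY.\label{Qh2}
\end{alignat}
\end{subequations}
For $r=1$ these are the approximations (Q$^{h,\tau}_A$) and (Q$^{h,\tau}_B$)
of \cite{BP}, because the quadrature is exact on piecewise constants. For
$r>1$, (\ref{Qh2}) is equivalent to its Euler--Lagrange equation
$(M^h_\eps(W^n)|\vQ^n|^{r-2}\vQ^n,\vv)^h=b(W^n,\vv)$, and we obtain
(Q$^{h,\tau}_{A,r}$) and (Q$^{h,\tau}_{B,r}$).

\begin{thm}\label{thm:feexist}
Assume (A1) and (A3). Then (Q$^{h,\tau}_r$) has a solution, and every solution
satisfies, for $n=1\to N$ and with $C$ independent of $h$ and $r$,
\begin{subequations}
\begin{gather}
b(W^n,\vQ^n)=(M^h_\eps(W^n),|\vQ^n|^r)^h\le C,\label{fe1}\\
b(W^n,\vv)\le(M^h_\eps(W^n),|\vv|^r)^h+C\,(r-1)\qquad\forall\ \vv\in\vY.
\label{fe2}
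\end{gather}
\end{subequations}
\end{thm}

\begin{proof}
Define $g\in X^h$ and $D:\vY\to X^h$ by
$(g,\eta)^h=(W^{n-1},\eta)^h+\tau_n(f^n,\eta)$ and
$(D\vv,\eta)^h=b(\eta,\vv)$ for all $\eta\in X^h$. For $\chi\in X^h$, put
\[
J_\chi(\vv):=\frac1r\,(M^h_\eps(\chi),|\vv|^r)^h
+\frac1{2\tau_n}\,|g-\tau_nD\vv|_h^2.
\]
Then (\ref{Qh1},b) says precisely that $W^n=g-\tau_nD\vQ^n$ and that $\vQ^n$
minimizes $J_{W^n}$. The convex coercive function $J_\chi$ has a minimizer
$\vQ$, and $G\chi:=g-\tau_nD\vQ$ does not depend on which one is taken, by the
strict convexity of $|\cdot|_h^2$. From $J_\chi(\vQ)\le J_\chi(\vzero)$ we get
\begin{equation}\label{febd}
|G\chi|_h^2+\frac{2\tau_n}r\,(M^h_\eps(\chi),|\vQ|^r)^h\le|g|_h^2
\le\bigl(|W^{n-1}|_h+\tau_n\|f^n\|_2\bigr)^2.
\end{equation}
If $\chi_j\to\chi$, then minimizers of $J_{\chi_j}$ are bounded, and their
limit points minimize $J_\chi$. So $G$ is continuous, and Brouwer's theorem
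gives a fixed point $W^n$ in the ball of radius $|g|_h$.

For any solution, (\ref{febd}) with $\chi=W^n$ and induction on $n$ give the
bound in (\ref{fe1}). The equality there follows on taking $\vv=s\,\vQ^n$ in
(\ref{Qh2}) and differentiating at $s=1$. Inserting (\ref{fe1}) into
(\ref{Qh2}) gives (\ref{fe2}).
\end{proof}

\subsection{Convergence of (Q$^{h,\tau}_r$) to (Q$^\tau$)}

We need the surfaces to converge uniformly, even when they are discontinuous.
The following lemma uses the nodal reconstruction familiar from discontinuous
Galerkin methods; compare Karakashian and Pascal \cite{KP}.

\begin{lem}\label{lem:rec}
Assume (A3). If $\eta\in X^h$ satisfies $b(\eta,\vv)\le\|\vv\|_{3/2}$ for all
$\vv\in\vY$, then there is $\widehat\eta\in U^h_0$ with
$\|\del\widehat\eta\|_3\le C$ and
$\|\eta-\widehat\eta\|_\infty\le C\,h^{1-d/3}$.
\end{lem}

\begin{proof}
In case A, take $\widehat\eta=\eta$ and $\vv=-|\del\eta|\,\del\eta$. In case
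B, extend $\eta$ by zero. For each side $e$ of the mesh (a node if $d=1$), let
$j_e$ be the modulus of the jump of $\eta$ across $e$, and $h_e$ the largest
diameter of an adjacent element. The basis function $\vpsi_e\in\underline V^h$
with unit flux through $e$ is supported on these elements and satisfies
$|\vpsi_e|\le Ch_e^{1-d}$. Orient it so that $b(\eta,\vpsi_e)=j_e$. The choice
$\vv=\sum_eh_e^{d-3}j_e^2\,\vpsi_e$ gives
\[
\Sigma:=\sum_eh_e^{d-3}j_e^3=b(\eta,\vv)\le\|\vv\|_{3/2}\le C\,\Sigma^{2/3},
\]
so that $\Sigma\le C$. At each interior vertex, let $\widehat\eta\in U^h_0$
take the value of $\eta$ on a smallest element having that vertex. At a vertex
of $\sigma$, the difference $|\eta|_\sigma-\widehat\eta|$ is then at most the
sum of a bounded number of jumps $j_e$, across sides that contain this vertex
and have $h_e\le Ch_\sigma$. For $d=2$ this follows from shape regularity, on
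going round the vertex, and for $d=1$ from the choice of the smallest element.
Each side is used a bounded number of times, and hence
\[
\sum_\sigma h_\sigma^{d-3}\,\|\eta-\widehat\eta\|_{L^\infty(\sigma)}^3
\le C\,\Sigma\le C.
\]
Both claims follow, since
$|\del\widehat\eta|\le Ch_\sigma^{-1}\|\eta-\widehat\eta\|_{L^\infty(\sigma)}$
on $\sigma$.
\end{proof}

\begin{thm}\label{thm:feconv}
Assume (A1) and (A3). In either case A or B, take any sequence
$(h,r)\to(0,1)$ with $r\ge1$, and any corresponding solutions of
(Q$^{h,\tau}_r$). Then, along a subsequence and for $n=1\to N$,
\begin{subequations}
\begin{alignat}{2}
W^n\to w^n,\quad M^h_\eps(W^n)&\to M_\eps(w^n)\qquad
&&\mbox{strongly in }L^\infty(\Omega),\label{h1}\\
\vQ^n&\to\vq^n&&\mbox{weak$^\star$ in }[{\mathcal M}(\Ob)]^d,\label{h2}
\end{alignat}
\end{subequations}
where $\{w^n,\vq^n\}_{n=1}^N$ solves (Q$^\tau$). In case A with $r=1$, also
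$\del W^n\to\del w^n$ weak$^\star$ in $[L^\infty(\Omega)]^d$. In case B, also
$\dv\vQ^n\to\dv\vq^n$ strongly in $L^2(\Omega)$.
\end{thm}

\begin{proof}
We may suppose that $r\le\frac32$, so that $|\vv|^r\le1+|\vv|^{3/2}$. By
(\ref{fe2}) and (\ref{quad}), $b(W^n,\vv)\le C$ whenever $\|\vv\|_{3/2}=1$.
Lemma \ref{lem:rec} and the compact embedding of $W^{1,3}_0(\Omega)$ in
$C(\Ob)$ now give (\ref{h1}), with $w^n\in W^{1,3}_0(\Omega)$. Clearly
$W^0\to w_0^\eps$ uniformly. From $|\vQ^n|\le|\vQ^n|^r+r-1$, (\ref{quad}) and
(\ref{fe1}), we have
\begin{equation}\label{mass}
(M^h_\eps(W^n),|\vQ^n|)\le b(W^n,\vQ^n)+C\,(r-1)\le C,
\end{equation}
and this gives (\ref{h2}). By Lemma \ref{lem:equiv}, it suffices to verify
(\ref{Qt1}) and (\ref{gap}).

Let $\eta\in C_c^\infty(\Omega)$, and test (\ref{Qh1}) with $\pi^h\eta$ in
case A and with $P^h\eta$ in case B. The term involving $b$ is
$-(\del\pi^h\eta,\vQ^n)$ or $-(\del\eta,\vQ^n)$, respectively, and tends to
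$-\langle\vq^n,\del\eta\rangle$. Hence $\vq^n\in\VM$ and (\ref{Qt1}) holds.

Let $\vphi\in[C_c^\infty(\Omega)]^d$, and test (\ref{fe2}) with $\vv=P^h\vphi$
in case A and with $\vv=\underline I^h\vphi$ in case B. In both cases
$b(W^n,\vv)=(W^n,\dv\vphi)$ and $|\vv|^r\to|\vphi|$ uniformly. In the limit,
$-(\del w^n,\vphi)\le(M_\eps(w^n),|\vphi|)$, and so $w^n\in K(w^n)$.

Finally, (\ref{lsc}), (\ref{mass}), (\ref{Qh1}) with $\eta=W^n$, and
(\ref{Qt1}) give
\[
\langle|\vq^n|,M_\eps(w^n)\rangle
\le\lim\,\bigl[(f^n,W^n)-(\db W^n,W^n)^h\bigr]=(\dv\vq^n,w^n),
\]
which completes (\ref{gap}). The last two claims hold because (\ref{fe2})
implies $|\del W^n|\le M^h_\eps(W^n)\le C$ in case A with $r=1$, while
$\dv\vQ^n=P^hf^n-\db W^n$ in case B.
\end{proof}

\begin{rem}
For the Raviart--Thomas approximation, \cite{BP} lets $h\to0$ first and
$r\to1$ afterwards. Theorem \ref{thm:feconv} covers this order too. The
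compactness part of its proof applies to each fixed $r\in(1,\frac32]$, giving
limits as $h\to0$. Given $r_j\to1$, choose $h_j\le1/j$ so that the discrete
solution lies within $1/j$ of such a limit, in the uniform norm for the
surface and in a metric for weak$^\star$ convergence on bounded sets for the
flux. Then apply the theorem to $(h_j,r_j)$. The intermediate power law
problem of \cite{BP} therefore never has to be identified. The theorem also
allows $r=1$ in case B, which was left unproved in \cite[Remark 3.2]{BP}.
\end{rem}

\end{document}
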